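\documentclass[12pt]{amsart}
\usepackage{amssymb,amsmath,amsthm,mathrsfs,fullpage}
\usepackage{hyperref}

\newcommand{\OO}{\mathscr{O}}
\newcommand{\sA}{\mathscr{A}}
\newcommand{\sB}{\mathscr{B}}
\newcommand{\sF}{\mathscr{F}}
\newcommand{\sJ}{\mathscr{J}}
\newcommand{\sL}{\mathscr{L}}
\newcommand{\sM}{\mathscr{M}}
\newcommand{\sN}{\mathscr{N}}
\newcommand{\sQ}{\mathscr{Q}}
\newcommand{\sS}{\mathscr{S}}
\newcommand{\bA}{\mathbb{A}}
\newcommand{\bC}{\mathbb{C}}
\newcommand{\bG}{\mathbb{G}}
\newcommand{\bP}{\mathbb{P}}
\newcommand{\bQ}{\mathbb{Q}}
\newcommand{\fc}{\mathfrak{c}}
\newcommand{\fm}{\mathfrak{m}}
\newcommand{\fp}{\mathfrak{p}}
\newcommand{\fq}{\mathfrak{q}}
\newcommand{\sHom}{\mathscr{H}\!om}
\newcommand{\NE}{\overline{\mathrm{NE}}}
\DeclareMathOperator{\Spec}{Spec}
\DeclareMathOperator{\Proj}{Proj}
\DeclareMathOperator{\End}{End}
\DeclareMathOperator{\Nklt}{Nklt}

\theoremstyle{plain}
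\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{setup}[theorem]{Setup}
\newtheorem{example}[theorem]{Example}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\begin{document}

\title{Kodaira vanishing on Fano varieties with arbitrary singularities}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
  We prove that Kodaira vanishing holds on every reduced complex Gorenstein Fano
  scheme of dimension $n$ and index at least $n-1$, whatever its singularities, and
  that it fails for every smaller index. This determines how far the theorem of
  Mori, Goto and Reid on non-normal del Pezzo surfaces extends to higher dimensions.
  The counterexamples come from a construction that turns any $\bQ$-Gorenstein
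  quasi-homogeneous isolated singularity which is not log canonical into a Fano
  variety fibered over a prescribed projective manifold. In particular, there are
  Fano threefolds with rational singularities that are neither simply connected nor
  rationally chain connected. We also show that normal Gorenstein Fano threefolds
  always have both of these properties.
\end{abstract}

\maketitle

\section{Introduction}

Let $X$ be a complex projective variety with ample anticanonical class. When $X$ is
smooth, this positivity has four basic consequences:
\begin{itemize}
\item[(F1)] $H^i(X,\OO_X)=0$ for $i>0$;
\item[(F2)] $X$ is rationally chain connected;
\item[(F3)] $X$ is simply connected;
\item[(F4)] the cone of curves $\NE(X)$ is rational polyhedral.
\end{itemize}
All four remain true when $X$ has log canonical singularities. See \cite{Fujino11}
for (F1) and (F4), \cite{HM} for (F2), and \cite[Theorem 6.1]{Fujino17a} for (F3).

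For Gorenstein surfaces, the first property holds with no further condition on the
singularities. Mori and Goto proved that $\chi(\OO_X)=1$ for every irreducible
complex Gorenstein del Pezzo surface, normal or not. The question came from Mori's
classification of extremal contractions of threefolds \cite[3.9]{Mori}. Reid
\cite[Corollary 4.10]{Reid} showed that $H^1(X,\omega_X^{t})=0$ for all $t$, for
every reduced such surface. These results are delicate: the surfaces need not be
semi-log canonical, and the statements are false in positive characteristic.

Much less has been known in higher dimensions. In Fujita's theory of singular del
Pezzo varieties, the vanishing of intermediate cohomology is made part of the
definition \cite[\S 6]{Fujita}. Kodaira vanishing can fail on Cohen-Macaulay
varieties \cite{AJ}, so it cannot simply be quoted. More recently, Bernasconi,
Filipazzi, Patakfalvi and Tsakanikas constructed a normal Fano threefold that is not
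rationally chain connected and whose Albanese morphism is not surjective
\cite[Theorem 1.6 and \S 5]{BFPT}. Thus some hypothesis is needed. This leaves two
questions which, as far as we know, have remained open. How far does the theorem of
Mori, Goto and Reid extend to Gorenstein Fano varieties of higher dimension? And in
(F1)--(F4), may log canonical singularities be replaced by rational or Du~Bois
singularities? We answer both.

Recall that the \emph{index} of a Gorenstein Fano scheme $X$ is the largest integer
$r$ such that $\omega_X^{-1}$ is the $r$-th power of a line bundle. Our main result
is the following.

\begin{theorem}[=Theorem~\ref{thm:vanishing} and Corollary~\ref{cor:sharp}]
  \label{intro:main}
  Let $n\ge 2$ and $r\geq 1$.
  \begin{enumerate}
  \item If $r\ge n-1$, then Kodaira vanishing holds on every reduced Gorenstein Fano
    scheme $X$ of dimension $n$ and index $r$. That is, $H^i(X,\sA^{-1})=0$ for every
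    ample line bundle $\sA$ and every $i<n$. In particular $\chi(\OO_X)=1$.
  \item If $r\le n-2$, then for every $g\ge 1$ there is a Fano variety $X$ with
    hypersurface singularities, of dimension $n$ and index $r$, with $h^1(\OO_X)=g$
    and $\chi(\OO_X)=1-g$. Kodaira vanishing fails on $X$ for $\sA=\omega_X^{-1}$.
  \end{enumerate}
\end{theorem}

Part (1) shows that, over $\bC$, the cohomological condition in Fujita's definition
is automatic. The varieties in part (2) have very simple singularities: they are
ordinary cusps along a smooth divisor.

These varieties come from a general construction. It shows that, among
quasi-homogeneous singularities, each of the four properties characterizes the log
canonical ones.

\begin{theorem}[=Theorem~\ref{thm:lc}]
  \label{intro:lc}
  Let $W$ be a normal $\bQ$-Gorenstein quasi-homogeneous isolated singularity.
  Consider the Fano varieties each of whose singularities is either a quotient
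  singularity or the product of $W$ with a smooth variety. If $W$ is log canonical,
  they all satisfy \textup{(F1)--(F4)}. Otherwise, one of them satisfies none of
  \textup{(F1)--(F4)}.
\end{theorem}

Since rational singularities are Du~Bois, the next statement gives a negative answer
to both forms of the second question. Taking $B$ to be a curve, we see that
(F1)--(F3) already fail for threefolds.

\begin{corollary}[=Corollary~\ref{cor:rational}]
  For every smooth projective variety $B$ there is a $\bQ$-factorial Fano variety
  $X$ with rational singularities, of dimension $\dim B+2$, with a surjective
  morphism $X\to B$ inducing isomorphisms on $\pi_1$ and on all $H^i(\OO)$.
\end{corollary}

In the Gorenstein case we can say exactly when such a fibration exists.

\begin{theorem}[=Theorem~\ref{thm:bound}]
  Let $B$ be a projective variety of dimension $b\ge1$ that is not uniruled. There
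  is a Gorenstein Fano variety of dimension $n$ and index $r$ with a surjective
  morphism to $B$ if and only if $n\ge b+r+1$. There is a normal one if and only if
  $n\ge b+r+2$.
\end{theorem}

Thus normal Gorenstein Fano fourfolds can be irregular. In dimension three nothing of
this kind happens. Ishii \cite{Ishii} described the normal Gorenstein Fano threefolds
whose non-rational locus is finite and non-empty. The following result needs no
assumption on that locus.

\begin{theorem}[=Theorem~\ref{thm:threefolds}]
  Every normal Gorenstein Fano threefold satisfies \textup{(F1)--(F4)}.
\end{theorem}

One refinement is left open. For \emph{normal} Gorenstein Fano varieties of index
$n-2$ and dimension $n\ge4$ we prove that $H^1(X,\OO_X)=0$, but we do not decide
whether the higher cohomology groups vanish.

\section{Preliminaries}

In this section we fix notation, recall duality for the normalization map, and state
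the main results that we quote. We work over $\bC$, and varieties are irreducible and
reduced. Gorenstein schemes are Cohen-Macaulay. A \emph{Gorenstein Fano scheme} is a
connected projective Gorenstein scheme $X$ with $\omega_X^{-1}$ ample. Such a scheme
is equidimensional and connected in codimension one \cite{Hartshorne}. A \emph{Fano
variety} is a projective variety that is either a Gorenstein Fano scheme, or is normal
with $-K_X$ an ample $\bQ$-Cartier divisor. Direct images under finite morphisms are
omitted from the notation.

\subsection{The conductor}\label{sub:conductor}

Let $X$ be a reduced projective Gorenstein scheme of pure dimension $n$, and let
$\nu:Y\to X$ be its normalization. The conductor $\fc=\sHom_X(\OO_Y,\OO_X)$ is the
largest ideal of $\OO_Y$ contained in $\OO_X$. It defines subschemes $C\subset Y$ and
$D\subset X$ with $\OO_D\subset\OO_C$. By maximality, no non-zero ideal of $\OO_C$ is
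contained in $\OO_D$, and the same holds for stalks.

Duality for $\nu$ gives $\omega_Y=\fc\otimes\omega_X$. Hence $\fc$ is a reflexive
$\OO_Y$-module, $C$ is an effective Weil divisor with $K_Y+C\sim\nu^*K_X$, and there
is an exact sequence
\begin{equation}\label{eq:conductor}
  0\to\omega_Y\to\omega_X\to\omega_X|_D\to0 .
\end{equation}
Assume that $C\ne0$, so that $D$ has pure dimension $n-1$. We apply
$\sHom_X(-,\omega_X)$ to \eqref{eq:conductor}. Since
$\sHom_X(\omega_Y,\omega_X)=\sHom_Y(\omega_Y,\omega_Y)=\OO_Y$, we obtain
\begin{equation}\label{eq:Q}
  \sQ:=\OO_C/\OO_D=\OO_Y/\OO_X\simeq\omega_D\otimes\omega_X^{-1};
\end{equation}
compare \cite[\S 2]{Reid}. In particular, the associated points of $\sQ$ are the
generic points of $D$. If $\Gamma\to D$ is a finite morphism from a variety of
dimension $n-1$, then
\begin{equation}\label{eq:HomQ}
  \sHom_D(\OO_\Gamma,\sQ)\simeq\omega_\Gamma\otimes\omega_X^{-1}.
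\end{equation}

\begin{lemma}\label{lem:seminormal}
  If $C$ is reduced, then $X$ is seminormal.
\end{lemma}

\begin{proof}
  Let $f$ be a local section of $\OO_Y$ with $f^2,f^3\in\OO_X$. We must show that
  $f\in\OO_X$. At a generic point $\xi$ of $D$, the ring $\OO_{D,\xi}$ is a field
  contained in the reduced ring $\OO_{C,\xi}$. The image $\bar f$ of $f$ is therefore
  either $0$ or $\bar f^3/\bar f^2$, and so lies in $\OO_{D,\xi}$. Thus the class of
  $f$ in $\sQ$ vanishes at every associated point of $\sQ$, and hence is zero.
\end{proof}

\subsection{Vanishing and classification results}

We use the following form of Kodaira vanishing, proved by Kov\'acs, Schwede and Smith
by way of Du~Bois singularities.

\begin{theorem}[{\cite[Corollary 6.6]{KSS}}]\label{thm:KSS}
  Let $X$ be a reduced, seminormal, Cohen-Macaulay projective scheme of pure
  dimension $n$, with normalization $Y$ and conductor divisor $C\subset Y$. If
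  $(Y,C)$ is log canonical, then $H^i(X,\sA^{-1})=0$ for every ample line bundle
  $\sA$ and every $i<n$.
\end{theorem}

Let $\sL$ be an ample line bundle on a normal projective variety $Y$ of dimension
$n$. The \emph{sectional genus} of $(Y,\sL)$ is the integer $g$ with
$2g-2=(K_Y+(n-1)\sL)\cdot\sL^{n-1}$. The next statement combines H\"oring's theorem
with Fujita's classification of varieties of $\Delta$-genus zero.

\begin{theorem}[{\cite{Hoering}, \cite[\S 5]{Fujita}}]\label{thm:genus}
  The sectional genus is non-negative. If it is zero, then $\sL$ embeds $Y$ in
  $\bP^{n+d-1}$ as a variety of minimal degree $d=(\sL^n)$.
\end{theorem}

A variety of minimal degree has rational singularities. Its homogeneous coordinate
ring is Cohen-Macaulay with $h$-vector $(1,d-1)$, and therefore
\begin{equation}\label{eq:mindeg}
  h^0(Y,\omega_Y\otimes\sL^{\otimes n})=d-1 .
\end{equation}
Finally, we need a theorem of Beltrametti, H\"oring and Novelli.

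\begin{theorem}[{\cite{BHN}}]\label{thm:BHN}
  Let $Y$ be a normal Gorenstein Fano variety of index $k$ whose non-klt locus
  $\Nklt(Y)$ is not empty. Then $\dim\Nklt(Y)\ge k-1$. If equality holds, then $Y$ is
  log canonical.
\end{theorem}

\section{Proof of the vanishing theorem}

In this section we prove the positive half of Theorem~\ref{intro:main}.

\begin{theorem}\label{thm:vanishing}
  Let $X$ be a reduced Gorenstein Fano scheme of dimension $n\ge2$, with
  $\omega_X^{-1}\simeq\sL^{\otimes r}$ for a line bundle $\sL$ and an integer
  $r\ge n-1$. Then $H^i(X,\sA^{-1})=0$ for every ample line bundle $\sA$ and every
  $i<n$.
\end{theorem}

The argument divides according to whether the conductor divisor is reduced. If it is,
we check the hypotheses of Theorem~\ref{thm:KSS}. If it is not, then $X$ is not
seminormal, and we compute the cohomology directly from \eqref{eq:conductor}. The
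main point in that case is that the non-normal locus of $X$ is itself normal
(Proposition~\ref{prop:normal}). As in the work of Mori, Goto and Reid on surfaces
\cite[\S\S 3--4]{Reid}, this comes down to a calculation with a derivation.

We begin with the components of the normalization.

\begin{lemma}\label{lem:pairs}
  Let $Y$ be a normal projective variety of dimension $n\geq 1$, let $\sL$ be an
  ample line bundle, and let $C$ be an effective Weil divisor with
  $\omega_Y(C)\simeq\sL^{-r}$, where $r\ge\max\{1,n-1\}$. If $C=0$, assume that $Y$
  is Gorenstein. Then one of the following holds.
  \begin{enumerate}
  \item The pair $(Y,C)$ is log canonical.
  \item We have $r=n-1$, the line bundle $\sL$ embeds $Y$ as a variety of minimal
    degree, and $C$ is a double hyperplane in a linear subspace $\bP^n$.
  \end{enumerate}
\end{lemma}

\begin{proof}
  Suppose first that $C=0$, and let $k\geq r$ be the index of $Y$. As $Y$ is normal,
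  $\dim\Nklt(Y)\le n-2\le k-1$. So $Y$ is log canonical by Theorem~\ref{thm:BHN}.

  Now let $C\ne0$, and put $d=(\sL^n)$ and $c=(C\cdot\sL^{n-1})\ge1$. The sectional
  genus satisfies $2g-2=-(r-n+1)d-c<0$. By Theorem~\ref{thm:genus},
  $Y\subset\bP^{n+d-1}$ has minimal degree and
  \[
  (r-n+1)d+c=2 .
  \]
  If $r\ge n$, then $d=c=1$, so $C$ is a hyperplane in $Y=\bP^n$ and (1) holds.

  Assume that $r=n-1$, so that $c=2$. We have
  $\sL(-C)\simeq\omega_Y\otimes\sL^{\otimes n}$. By \eqref{eq:mindeg}, the scheme $C$
  lies on $d-1$ independent hyperplanes, and hence in a linear subspace $\bP^n$. It
  has pure dimension $n-1$, degree two and no embedded points, so it is a quadric in
  $\bP^n$. If it is not reduced, then (2) holds.

  If $C$ is reduced, then it is a normal quadric or a union of two hyperplanes. Since
  $Y$ is Cohen-Macaulay, the residue map $\omega_Y(C)\to\omega_C$ is surjective, so
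  it takes local generators to local generators. Consequently the different on the
  normalization of $C$ is the conductor divisor of $C$. This is zero in the first
  case, and a hyperplane on each component in the second. In both cases the resulting
  pair is log canonical. By inversion of adjunction \cite{Kawakita}, $(Y,C)$ is log
  canonical near $C$. The complement $Y\setminus C$ is Gorenstein with rational
  singularities, hence canonical. So (1) holds.
\end{proof}

The following notation is used up to the end of the proof of
Theorem~\ref{thm:vanishing}.

\begin{setup}\label{setup:nonreduced}
  Let $X$ be as in Theorem~\ref{thm:vanishing}, and let $\nu:Y\to X$, $C$, $D$ and
  $\sQ$ be as in Section~\ref{sub:conductor}. Let $Y_1,\dots,Y_s$ be the components
  of $Y$, and put $C_j=C\cap Y_j$. Assume that $C_1$ is not reduced. Since $X$ is
  connected and not normal, every $C_j$ is non-zero, so Lemma~\ref{lem:pairs} applies
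  to each $(Y_j,C_j)$. In particular $r=n-1$, and every non-reduced $C_j$ is a double
  hyperplane. Put $\Gamma=\nu(C_1)_{\mathrm{red}}$.
\end{setup}

\begin{lemma}\label{lem:alldouble}
  Every $C_j$ is a double hyperplane, and $(C_j)_{\mathrm{red}}\simeq\bP^{n-1}$ is
  the normalization of $\Gamma$. In particular $D_{\mathrm{red}}=\Gamma$.
\end{lemma}

\begin{proof}
  If $C_j$ is a double hyperplane, then $(C_j)_{\mathrm{red}}$ has degree one with
  respect to $\nu^*\sL$. By the projection formula it maps birationally onto its
  image in $X$.

  Let $R\subset S$ be the stalks of $\OO_D\subset\OO_C$ at the generic point of
  $\Gamma$. Then $R$ is a local Artinian ring, with maximal ideal $\fm$, say. By
  \eqref{eq:Q}, $S/R$ is the canonical module of $R$, so its socle is simple. The
  ring $S$ is a product of local rings, one for each component of $C$ over $\Gamma$.
  Let $\varepsilon$ generate the nilradical of the factor belonging to $C_1$. The
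  elements of $\fm$ are nilpotent, so $\fm\varepsilon=0$. This factor has the same
  residue field as $R$, so $R\varepsilon=S\varepsilon$ is a non-zero ideal of $S$.
  Hence $\varepsilon\notin R$, and its class generates the socle of $S/R$.

  Suppose that some factor of $S$ is a field, and let $e$ be its idempotent. Then
  $\fm e=0$, so $e-\alpha\varepsilon\in R$ for some $\alpha\in R$. This element is
  neither nilpotent nor a unit, which is impossible in a local Artinian ring.

  So every $C_j$ that has a component over $\Gamma$ is a double hyperplane with image
  $\Gamma$. For such a $j$, any other component $\nu(Y_l)$ that meets $\nu(Y_j)$ in
  codimension one must contain $\Gamma$, and then $C_l$ also has a component over
  $\Gamma$. The lemma follows because $X$ is connected in codimension one.
\end{proof}

We identify each $(C_j)_{\mathrm{red}}$ with the normalization $P\simeq\bP^{n-1}$ of
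$\Gamma$. The pull-back of $\sL$ to $P$ is $\OO_P(1)$.

\begin{lemma}\label{lem:ribbon}
  The nilradical $\sN$ of $\OO_D$ is isomorphic to $\OO_P(-1)^{\oplus(s-1)}$.
  Moreover, there is a square-zero extension of sheaves of $\bC$-algebras on $\Gamma$,
  \[
  0\to\OO_P(-1)\to\sB\to\OO_P\to0,
  \]
  such that $\OO_\Gamma\subset\OO_P$ lifts to a subalgebra $\OO_\Gamma\subset\sB$
  with $\sB/\OO_\Gamma\simeq\omega_\Gamma\otimes\omega_X^{-1}$.
\end{lemma}

\begin{proof}
  The nilradical of $\OO_C$ is $\sM\simeq\OO_P(-1)^{\oplus s}$. We have $\sM^2=0$ and
  $\sN=\sM\cap\OO_D$. Let $\sQ'\subset\sQ$ be the subsheaf annihilated by $\sN$. By
  \eqref{eq:HomQ}, $\sQ'\simeq\omega_\Gamma\otimes\omega_X^{-1}$. The map $\sM\to\sQ$
  has kernel $\sN$, and its image lies in $\sQ'$. As $\sM$ is an $\OO_P$-module, this
  map factors as
  \[
  \sM\xrightarrow{\ \lambda\ }\sHom_\Gamma(\OO_P,\sQ')\longrightarrow\sQ',
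  \]
  with $\lambda$ linear over $\OO_P$. The second arrow is injective, because $\sQ'$
  is torsion-free and $P\to\Gamma$ is birational. The middle term is
  $\omega_P\otimes\OO_P(n-1)=\OO_P(-1)$. Therefore $\lambda$ is given by constants
  $\lambda_1,\dots,\lambda_s\in\bC$. None of them is zero, since each summand of
  $\sM$ is an ideal of $\OO_C$ and so cannot lie in $\OO_D$. Thus
  $\sN=\ker\lambda\simeq\OO_P(-1)^{\oplus(s-1)}$ and $\sM/\sN\simeq\OO_P(-1)$.

  Let $\sB'\subset\OO_C$ be the preimage of $\sQ'$. It consists of the sections $f$
  with $f\sN\subset\sN$. A section $f$ acts on $\sM$ through its image
  $(f_1,\dots,f_s)$ in $\OO_C/\sM=\OO_P^{\oplus s}$. Since all $\lambda_j$ are
  non-zero, $f$ preserves $\ker\lambda$ exactly when $f_1=\dots=f_s$. So $\sB'$ is a
  subalgebra containing $\OO_D$, with $\sB'/\sM\simeq\OO_P$. We may take
  $\sB=\sB'/\sN$.
\end{proof}

\begin{proposition}\label{prop:normal}
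  The variety $\Gamma$ is normal, so $\Gamma=P\simeq\bP^{n-1}$.
\end{proposition}

\begin{proof}
  Let $\Spec R\subset\Gamma$ be an affine open set on which $\sL$ is trivial. Let
  $\bar R$ be the normalization of $R$ and $K$ its fraction field. As $\bar R$ is
  smooth, the extension in Lemma~\ref{lem:ribbon} splits over this open set, so it is
  $\bar R[\varepsilon]$ with $\varepsilon^2=0$. The inclusion of $R$ has the form
  $u\mapsto u+\delta(u)\varepsilon$ for a $\bC$-derivation $\delta:R\to\bar R$. Extend
  $\delta$ to a derivation of $K$, and define
  \[
  \varphi:\bar R[\varepsilon]\to K,\qquad\varphi(u+v\varepsilon)=v-\delta(u).
  \]
  By the Leibniz rule $\varphi$ is $R$-linear. It is non-zero and it vanishes on $R$.
  The module $\bar R[\varepsilon]/R\simeq\omega_R$ is torsion-free of rank one.
  Therefore
  \[
  \ker\varphi=R\qquad\text{and}\qquad\omega_R\simeq M:=\bar R+\delta(\bar R).
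  \]

  Let $\fp\subset R$ be a prime of height one. Then $\bar R_\fp$ is a semilocal
  Dedekind domain, and $M_\fp=\bar R_\fp+\delta(\bar R_\fp)$. For each maximal ideal
  $\fq$ of $\bar R_\fp$, let $v_\fq$ be the valuation, and let $k_\fq$ be the least
  non-negative integer such that $v_\fq(\delta f)\ge-k_\fq$ for all
  $f\in\bar R_\fq$. We claim that
  \begin{equation}\label{eq:M}
    M_\fp=\{h\in K\mid v_\fq(h)\ge-k_\fq\text{ for all }\fq\}.
  \end{equation}

  The left side is contained in the right side by definition. Let $h$ belong to the
  right side. We show that $h\in M_\fp$ by induction on the sum of its pole orders.
  If $h$ has no poles, then $h\in\bar R_\fp$. Otherwise, for some $\fq$ we have
  $v_\fq(h)=j-1-k_\fq$ with $1\le j\le k_\fq$. Choose a uniformizer $t\in\bar R_\fp$
  at $\fq$, and choose $x_1,\dots,x_{n-2}\in R$ that give a transcendence basis of
  the residue field of $\fp$. The residue field of $\fq$ is finite over that of
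  $\fp$, so $dx_1,\dots,dx_{n-2},dt$ form a basis of $\Omega_{\bar R_\fq/\bC}$. Now
  $\delta(x_i)\in\bar R$, because $x_i\in R$. Since $k_\fq>0$, it follows that
  $v_\fq(\delta t)=-k_\fq$. For $u\in\bar R_\fp$ we have
  \[
  \delta(ut^j)=j\,u\,t^{j-1}\delta(t)+t^j\delta(u),
  \]
  and the last term has valuation at least $j-k_\fq$. As $j$ is invertible, the
  residue of $u$ at $\fq$ can be chosen so that
  $v_\fq(h-\delta(ut^j))>v_\fq(h)$. By the Chinese remainder theorem we may also take
  $u$ to vanish to such high order at the other maximal ideals that $\delta(ut^j)$ is
  regular there. The induction hypothesis applies to $h-\delta(ut^j)$, and
  \eqref{eq:M} follows.

  By \eqref{eq:M}, $M_\fp$ is stable under multiplication by $\bar R_\fp$. But $M_\fp$
  is the canonical module of the Cohen-Macaulay ring $R_\fp$, so
  $\End_{R_\fp}(M_\fp)=R_\fp$. Hence $R_\fp=\bar R_\fp$ for every $\fp$ of height
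  one. Since $\delta(R)\subset\bar R$, the derivation $\delta$ has no poles in
  codimension one on $\Spec\bar R$, and so $\delta(\bar R)\subset\bar R$. For every
  $u\in\bar R$ the element $u+\delta(u)\varepsilon$ now lies in $\ker\varphi=R$. Thus
  $R=\bar R$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:vanishing}]
  If $C$ is reduced, possibly zero, then $X$ is seminormal by
  Lemma~\ref{lem:seminormal} and $(Y,C)$ is log canonical by Lemma~\ref{lem:pairs}.
  In this case Theorem~\ref{thm:KSS} applies.

  Otherwise we are in Setup~\ref{setup:nonreduced}. By Serre duality it is enough to
  show that $H^i(X,\omega_X\otimes\sA)=0$ for $i>0$. Each $Y_j$ has minimal degree,
  and hence rational singularities. So $\omega_Y\otimes\sA$ has no higher cohomology.
  By Lemma~\ref{lem:ribbon} and Proposition~\ref{prop:normal} there is an exact
  sequence
  \[
  0\to\OO_{\bP^{n-1}}(e-n)^{\oplus(s-1)}\to(\omega_X\otimes\sA)|_D\to
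  \OO_{\bP^{n-1}}(e-n+1)\to0,
  \]
  where $\sA|_\Gamma\simeq\OO_{\bP^{n-1}}(e)$. Since $e\ge1$, the outer terms have no
  higher cohomology. The theorem follows from \eqref{eq:conductor}.
\end{proof}

\begin{corollary}
  Let $X$ be a reduced Gorenstein Fano scheme of dimension $n\ge2$ with
  $\omega_X\simeq\sL^{1-n}$, and put $d=(\sL^n)$. Then $H^i(X,\sL^{t})=0$ for $0<i<n$
  and all $t$. Moreover, $\chi(\OO_X)=1$ and $h^0(X,\sL)=d+n-1$.
\end{corollary}

\begin{proof}
  By Theorem~\ref{thm:vanishing} and Serre duality, $H^i(X,\sL^t)=0$ if $t<0$ and
  $i<n$, and also if $t>1-n$ and $i>0$. So the polynomial $\chi(\sL^t)$ vanishes for
  $1-n<t<0$, equals $1$ at $t=0$, and equals $(-1)^n$ at $t=1-n$. Its leading
  coefficient is $d/n!$. Therefore
  \[
  \chi(\sL^t)=\binom{t+n-2}{n-2}\Bigl(1+\frac{d\,t(t+n-1)}{n(n-1)}\Bigr),
  \]
  and it remains to put $t=1$.
\end{proof}

\section{Fano varieties over an arbitrary base}

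We now turn to the counterexamples. They are locally trivial fiber bundles with
structure group $\bG_m$, and their positivity comes from a negative log discrepancy.
The same source of instability appears in Odaka's proof that singularities worse than
log canonical obstruct K-semistability \cite{Odaka}.

\begin{setup}\label{setup:cone}
  Let $R=\bigoplus_{j\ge0}R_j$ be a finitely generated graded domain with $R_0=\bC$,
  such that $\bG_m$ acts faithfully on $W=\Spec R$. Assume that
  $W^\circ=W\setminus\{0\}$ is smooth, and that $W$ is either normal and
  $\bQ$-Gorenstein, or a Gorenstein curve. Choose $m\geq 1$ such that the reflexive
  power $\omega_W^{[m]}$ is invertible, taking $m=1$ if $W$ is Gorenstein. This sheaf
  has a homogeneous generator $\eta$. Define $a\in\bQ$ by
  \[
  \deg\eta=-ma .
  \]
  We say that a variety is \emph{of type $W$} if each of its points is either a
  quotient singularity (possibly smooth), or has a neighborhood isomorphic to an open
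  subset of the product of $W$ with a smooth variety.
\end{setup}

If $W$ is a curve, then $W^\circ$ is a single free orbit, and the normalization
$\bA^1\to W$ is bijective.

\begin{theorem}\label{thm:construction}
  In Setup~\ref{setup:cone}, assume that $a>0$, and fix an integer $k>a$. Let $B$ be
  a smooth projective variety, and let $A$ be an ample divisor on $B$ such that
  $aA-K_B$ is ample. Put
  \[
  \sS=\Bigl(\bigoplus_{j\ge0}R_j\otimes\OO_B(jA)\Bigr)[y_1,\dots,y_k],\qquad
  \deg y_i=1,
  \]
  and let $p:X=\Proj_B\sS\to B$. Then $X$ is a Fano variety of type $W$ and of
  dimension $\dim B+\dim W+k-1$, with the following properties.
  \begin{enumerate}
  \item The morphism $p$ is Zariski locally trivial, has a section, and induces an
    isomorphism $\pi_1(X)\simeq\pi_1(B)$.
  \item If $W$ is Cohen-Macaulay, then $H^i(X,\OO_X)\simeq H^i(B,\OO_B)$ for all $i$.
  \item If $W$ is Gorenstein and $\bG_m$ acts freely on $W^\circ$, then every
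    singular point of $X$ is of the form $W\times(\text{smooth})$, the sheaf
    $\OO_X(1)$ is invertible, and
    \[
    \omega_X^{-1}\simeq\OO_X(k-a)\otimes p^*\OO_B(aA-K_B).
    \]
  \end{enumerate}
\end{theorem}

\begin{proof}
  Let $S=R[y_1,\dots,y_k]$ and $F=\Proj S$. A trivialization of $\OO_B(A)$ over an
  open set $U$ identifies $p^{-1}(U)$ with $F\times U$. The quotient
  $\sS\to\OO_B[y_1]$ defines a section of $p$. Each chart $\{y_i\ne0\}$ of $F$ is
  isomorphic to $W\times\bA^{k-1}$. The remaining points of $F$ lie in the quotient
  of the smooth variety $W^\circ\times\bA^k$ by $\bG_m$, which acts with finite
  stabilizers. They are therefore cyclic quotient singularities, and they are smooth
  if the action on $W^\circ$ is free. So $X$ is of type $W$.

  Next we compute the canonical class. Let $T$ be the complement of the zero section
  in $\Spec_B\sS$, and let $q:T\to X$ be the quotient by $\bG_m$. The points with
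  non-trivial stabilizer form a proper closed subset of the irreducible set
  $\{y_1=\dots=y_k=0\}$. This subset has codimension at least two in $T$, and it is
  empty if the action on $W^\circ$ is free, in particular if $W$ is not normal. Away
  from it $q$ is a $\bG_m$-torsor, and the Euler vector field gives an equivariant
  isomorphism $q^*\omega^{[m]}_{X/B}\simeq\omega^{[m]}_{T/B}$. On $W\times\bA^k$, the
  sheaf $\omega^{[m]}$ is generated by
  \[
  \theta=\eta\cdot(dy_1\wedge\dots\wedge dy_k)^{\otimes m}.
  \]
  This form has total degree $m(k-a)$, and it has degree $-ma$ for the grading coming
  from $R$ alone. In $\sS$, an element of degree $j$ for the latter grading is twisted
  by $jA$. Hence $\omega^{[m]}_{T/B}$ corresponds to the graded module
  $\sS(-m(k-a))\otimes\OO_B(-maA)$, and
  \begin{equation}\label{eq:canonical}
    \omega_{X/B}^{[m]}\simeq\OO_X(-m(k-a))\otimes p^*\OO_B(-maA).
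  \end{equation}
  This proves (3). In general, let $H$ be the $\bQ$-Cartier class of $\OO_X(1)$. Then
  \eqref{eq:canonical} gives
  \[
  -K_X\sim_\bQ(k-a)H+p^*(aA-K_B).
  \]
  The class $H$ is $p$-ample. It is also nef: for sufficiently divisible $N$, the
  line bundle $\OO_X(N)$ is a quotient of $p^*\sS_N$, and $\sS_N$ is a direct sum of
  non-negative powers of $\OO_B(A)$. Now $\epsilon H+p^*(aA-K_B)$ is ample for small
  $\epsilon>0$, and $(k-a-\epsilon)H$ is nef. So $-K_X$ is ample.

  The variety $F$ is unibranch at every point, so $\pi_1(F)$ is a quotient of the
  fundamental group of any dense Zariski open subset. The open subset
  $W\times\bA^{k-1}$ is contractible. Hence $F$ is simply connected, which proves (1).

  Finally, let $W$ be Cohen-Macaulay. Then $S$ is Cohen-Macaulay, so $H^i(F,\OO_F)=0$
  for $0<i<\dim F$, and the top cohomology group is dual to $(\omega_S)_0$. The
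  $m$-th power of a non-zero homogeneous element of $\omega_S$ is a multiple of
  $\theta$, so such an element has degree at least $k-a>0$. Thus $(\omega_S)_0=0$ and
  $Rp_*\OO_X\simeq\OO_B$. This proves (2).
\end{proof}

\begin{example}\label{ex:three}
  We will use three singularities.

  (i) The cusp $z^2=x^3$, with $\deg x=2$ and $\deg z=3$. Here $\eta=dx/z$, so $a=1$.
  The action on $W^\circ$ is free.

  (ii) The normal double point $z^2=x_1^6+x_2^6$, with $\deg x_i=1$ and $\deg z=3$.
  Here $\eta=dx_1\wedge dx_2/z$, so again $a=1$. The action on $W^\circ$ is free.

  (iii) The quotient of the surface $z^3=x_1^4+x_2^4$ by $\mu_4$, acting by
  $(x_1,x_2,z)\mapsto(\zeta x_1,\zeta x_2,z)$. This action is free away from the
  origin, so $W$ is a normal isolated surface singularity. The ring $R$ is generated
  by $z$ and the quartic monomials in $x_1,x_2$. We grade it by $\deg z=1$ and
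  $\deg x_i=3/4$. The form $\sigma=dx_1\wedge dx_2/z^2$ has degree $-1/2$, and a
  generator of $\mu_4$ multiplies it by $-1$. Hence we may take $m=2$ and
  $\eta=\sigma^{\otimes2}$, which gives $a=1/2$. On the other hand, $\omega_R$
  consists of the invariant multiples of $\sigma$. It is generated by
  $x_1^2\sigma$, $x_1x_2\sigma$ and $x_2^2\sigma$, which have degree $1$. A
  Cohen-Macaulay normal graded isolated singularity whose canonical module lies in
  positive degrees is rational \cite{Flenner,Watanabe}. So $W$ is a rational
  singularity.
\end{example}

\begin{theorem}\label{thm:lc}
  Let $W$ be as in Setup~\ref{setup:cone}, and assume that it is normal. If $W$ is
  log canonical, then every Fano variety of type $W$ satisfies \textup{(F1)--(F4)}.
  If $W$ is not log canonical, then some Fano variety of type $W$ satisfies none of
  them.
\end{theorem}

\begin{proof}
  If $W$ is log canonical, then so is every variety of type $W$, and the results
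  quoted at the start of the introduction apply.

  Assume that $W$ is not log canonical. Consider the weighted blow-up
  $W'=(W^\circ\times\bA^1)/\bG_m\to W$, with exceptional divisor $E$. The pair
  $(W',E)$ is locally the quotient of a smooth pair by a finite group acting freely
  in codimension one, so it is log canonical. As $\eta$ has degree $-ma$, it has
  order $-ma-m$ along $E$. Thus $K_W$ pulls back to $K_{W'}+(1+a)E$, and we must have
  $a>0$.

  Apply Theorem~\ref{thm:construction} with $B$ the square of an elliptic curve.
  Since $p$ has a section, $H^1(X,\OO_X)\ne0$ and $\pi_1(X)$ is infinite. Every
  rational curve on $X$ lies in a fiber of $p$, so $X$ is not rationally chain
  connected. The section also shows that $p_*\NE(X)=\NE(B)$, and this cone is not
  polyhedral.
\end{proof}

\begin{corollary}\label{cor:rational}
  For every smooth projective variety $B$ there is a $\bQ$-factorial Fano variety $X$
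  with rational singularities, of dimension $\dim B+2$, with a surjective morphism
  $X\to B$ inducing isomorphisms on $\pi_1$ and on all $H^i(\OO)$.
\end{corollary}

\begin{proof}
  Apply Theorem~\ref{thm:construction} to Example~\ref{ex:three}(iii) with $k=1$.
  Since $W$ and quotient singularities are rational, $X$ has rational singularities.
  The fiber $F$ is a surface with rational singularities, so it is $\bQ$-factorial.
  It is a rational surface, because $\Proj R\simeq\bP^1$. Hence, for $U$ smooth, the
  class group of $F\times U$ is generated by pull-backs from the two factors. So $X$
  is $\bQ$-factorial.
\end{proof}

\section{The sharp bound for the index}

The first two singularities of Example~\ref{ex:three} produce Gorenstein Fano
varieties of large index. In this section we show that no larger index is possible.
We need the following standard consequence of weak positivity. We include the proof
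because our pairs are log canonical only over the generic point of the base.

\begin{lemma}\label{lem:uniruled}
  Let $g:Y\to B$ be a surjective morphism of projective varieties, with $Y$ normal
  and $\dim B>0$. Let $C$ be an effective divisor on $Y$ such that $-(K_Y+C)$ is
  ample and $(Y,C)$ is log canonical over a dense open subset of $B$. Then $B$ is
  uniruled.
\end{lemma}

\begin{proof}
  By Stein factorization we may assume that $B$ is normal and that $g$ has connected
  fibers. Choose an ample $\bQ$-divisor $M$ on $B$ such that $-(K_Y+C)-g^*M$ is ample.
  Adding a general effective $\bQ$-divisor in this class to $C$, we obtain a pair
  $(Y,\Delta)$ with $K_Y+\Delta\sim_\bQ-g^*M$ that is still log canonical over a
  dense open subset of $B$.

  Let $T$ be a general complete intersection curve in the smooth locus of $B$, and
  put $V=g^{-1}(T)$ and $\Delta_V=\Delta|_V$. By Bertini's theorem and adjunction, $V$
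  is a normal variety, $(V,\Delta_V)$ is log canonical over a dense open subset of
  $T$, and
  \[
  K_{V/T}+\Delta_V\sim_\bQ g^*N,\qquad N=-(K_B+M)|_T .
  \]
  Take a log resolution $\rho:V'\to V$ and write
  $K_{V'}+\Theta=\rho^*(K_V+\Delta_V)$. Define $\Theta'$ by replacing the negative
  coefficients of $\Theta$ by $0$ and those greater than $1$ by $1$. For sufficiently
  divisible $j$, put
  \[
  \sF=(g\circ\rho)_*\OO_{V'}\bigl(j(K_{V'/T}+\Theta')\bigr).
  \]
  Over the generic point of $T$ we have $\Theta'\ge\Theta$, so $\sF\ne0$. We also
  have $\Theta'\le\Theta+G$ with $G$ effective and $\rho$-exceptional, so
  $\sF\subset\OO_T(jN)$. As $(V',\Theta')$ is log canonical, $\sF$ is weakly positive
  by \cite[Theorem 4.13]{Campana} or \cite[Theorem 1.1]{Fujino17b}. Thus $\sF$ is a
  line bundle of non-negative degree, and $\deg N\ge0$. It follows that
  $K_B\cdot T<0$, so $B$ is uniruled by \cite{MM}.
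\end{proof}

\begin{theorem}\label{thm:bound}
  Let $B$ be a projective variety of dimension $b\ge1$ that is not uniruled. There is
  a Gorenstein Fano variety $X$ of dimension $n$ and index $r$ with a surjective
  morphism to $B$ if and only if $n\ge b+r+1$. There is a normal one if and only if
  $n\ge b+r+2$. In both cases $X$ can be chosen with only hypersurface double points.
\end{theorem}

\begin{proof}
  We first prove existence. Replacing $B$ by the product of a resolution with a
  projective space, it is enough to treat an arbitrary smooth $B$ and the case of
  equality. Take $k=r+1$ and $A=K_B+rM$, where $M$ is an ample divisor such that $A$
  is ample. Apply Theorem~\ref{thm:construction} to Example~\ref{ex:three}(i), or to
  Example~\ref{ex:three}(ii) in the normal case. The resulting variety has dimension
  $b+r+1$ or $b+r+2$ respectively, and
  \[
  \omega_X^{-1}\simeq\bigl(\OO_X(1)\otimes p^*\OO_B(M)\bigr)^{\otimes r}.
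  \]
  A fiber of $p$ contains $\Proj\bC[y_1,\dots,y_k]=\bP^r$, and a line in it has
  anticanonical degree $r$. So the index is exactly $r$.

  Conversely, let $X\to B$ be given, and put $e=n-b$. Suppose that $e\le r$, or that
  $X$ is normal and $e\le r+1$. Let $Y$ be the normalization of $X$ and $C$ the
  conductor divisor. By Lemma~\ref{lem:uniruled}, we reach a contradiction once we
  show that $(Y,C)$ is log canonical over a dense open subset of $B$. This is clear
  if $e=0$.

  For $e>0$, let $G$ be a connected component of a general fiber of $Y\to B$, and put
  $C_G=C|_G$. Then $G$ is normal of dimension $e$, and $-(K_G+C_G)$ is $r$ times an
  ample Cartier divisor. If $C_G=0$, then $Y\to X$ is an isomorphism near $G$, so $G$
  is Gorenstein. Thus Lemma~\ref{lem:pairs} applies. Its second alternative requires
  $e=r+1$ and $C_G\ne0$, which our assumptions exclude. Hence $(G,C_G)$ is log
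  canonical. By generic smoothness on a log resolution, $(Y,C)$ is log canonical over
  a dense open subset of $B$.
\end{proof}

The next corollary completes the proof of Theorem~\ref{intro:main}.

\begin{corollary}\label{cor:sharp}
  Let $r\ge1$ and $g\ge1$.
  \begin{enumerate}
  \item If $r\le n-2$, there is a Fano variety $X$ with hypersurface singularities,
    of dimension $n$ and index $r$, with $h^1(\OO_X)=g$ and $\chi(\OO_X)=1-g$.
    Kodaira vanishing fails for $\omega_X^{-1}$. If $r\le n-3$, then $X$ can be taken
    to be normal.
  \item If $X$ is a normal Gorenstein Fano variety of dimension $n$ and index
    $r\ge n-2$, then $H^1(X,\OO_X)=0$.
  \end{enumerate}
\end{corollary}

\begin{proof}
  For (1), carry out the construction in the preceding proof over the product of a
  curve of genus $g$ with a projective space. The cohomology of $\OO_X$ is given by
  Theorem~\ref{thm:construction}(2). By Serre duality $H^{n-1}(X,\omega_X)\ne0$,
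  although $\omega_X^{-1}$ is ample.

  For (2), recall that the Picard variety of a normal projective variety is an
  abelian variety of dimension $h^1(\OO_X)$. If it were non-zero, the Poincar\'e
  bundle would define a non-constant morphism from $X$ to the dual abelian variety.
  The image contains no rational curves. Theorem~\ref{thm:bound} would then give
  $n\ge r+3$.
\end{proof}

\section{Normal Gorenstein threefolds}

In dimension three the non-klt locus of a normal variety is at most a curve. This
lets us deduce all four properties from Corollary~\ref{cor:sharp}(2).

\begin{theorem}\label{thm:threefolds}
  Every normal Gorenstein Fano threefold $X$ satisfies \textup{(F1)--(F4)}.
\end{theorem}

\begin{proof}
  We may assume that $X$ is not klt. Let $Z\subset X$ be the subscheme defined by the
  multiplier ideal $\sJ(X)$. It is supported on $\Nklt(X)$, so $\dim Z\le1$. Since
  $-K_X$ is ample, Nadel vanishing gives $H^i(X,\sJ(X))=0$ for $i>0$. Therefore $Z$
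  is connected, and
  \[
  H^i(X,\OO_X)\simeq H^i(Z,\OO_Z)\qquad\text{for }i>0 .
  \]
  The right side vanishes for $i\ge2$, and the left side vanishes for $i=1$ by
  Corollary~\ref{cor:sharp}(2). This proves (F1), and it also shows that
  $H^1(Z,\OO_Z)=0$. Hence every irreducible curve in $Z$ has arithmetic genus zero,
  and $Z$ is rationally chain connected.

  By \cite[Theorem 1.2]{HM}, every point of $X$ is joined to $\Nklt(X)$ by a chain of
  rational curves. This gives (F2).

  A normal rationally chain connected projective variety has finite fundamental group
  \cite[Theorem 4.13]{Kollar}. So the universal cover $\widetilde X$ is again a
  normal Gorenstein Fano threefold. Applying (F1) to both varieties gives
  \[
  1=\chi(\OO_{\widetilde X})=|\pi_1(X)|\cdot\chi(\OO_X)=|\pi_1(X)|,
  \]
  which is (F3).

  Finally, we use the cone theorem for arbitrary normal pairs
  \cite[Theorem 1.1]{Fujino11}. As $-K_X$ is ample, it shows that $\NE(X)$ is spanned
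  by finitely many rational extremal rays together with the classes of curves in the
  locus where $X$ is not log canonical. That locus contains only finitely many
  curves, so (F4) holds.
\end{proof}

\begin{remark}
  None of the three hypotheses of Theorem~\ref{thm:threefolds} can be dropped.
  Properties (F1)--(F3) fail for some non-normal Gorenstein threefolds and for some
  normal Gorenstein fourfolds, by Theorem~\ref{thm:construction} applied to
  Example~\ref{ex:three}(i) and (ii) over a curve of positive genus. They fail for
  some normal threefolds with rational singularities by Corollary~\ref{cor:rational}.
\end{remark}

\end{document}
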